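\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dH}{\dim_{H}}
\newcommand{\dP}{\dim_{P}}
\newcommand{\lM}{\underline{\dim}_{M}}
\newcommand{\uM}{\overline{\dim}_{M}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Dimension functions of holomorphic motions]{Holomorphic Motions, Complex Exponents and Dimension Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which functions occur as the Hausdorff dimension, or as the upper or lower Minkowski dimension, of a planar set moving under a holomorphic motion. This solves a problem of Fuhrer, Ransford and Younsi. For Hausdorff dimension, Astala's distortion inequality is the only constraint. We also characterize the joint behaviour of the Hausdorff, packing and Minkowski dimensions, which is governed by a new two-point interpolation condition.
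\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

A \emph{holomorphic motion} of a set $E\subset\C$ is a family of injections $\Psi_\lambda\colon E\to\C$, $\lambda\in\DD$, such that $\Psi_0$ is the identity and $\lambda\mapsto\Psi_\lambda(z)$ is holomorphic for each $z\in E$. The sets $E_\lambda=\Psi_\lambda(E)$ are all homeomorphic, but their dimensions may differ. The basic example is the family of spiral maps
\begin{equation}\label{model}
z\mapsto z\,|z|^{\tau(\lambda)-1},\qquad \tau \text{ holomorphic},\quad \re\tau>0,\quad \tau(0)=1 .
\end{equation}
Inserting it into nested annuli, one obtains moving Cantor sets with $1/\dH E_\lambda=\frac12+c\re\tau(\lambda)$, for any constant $c>0$.

The dimension cannot change arbitrarily fast. Put
\[
K(a,b)=\frac{|1-\bar ab|+|a-b|}{|1-\bar ab|-|a-b|},\qquad a,b\in\DD .
\]
By the theorems of S{\l}odkowski \cite{Sl} and Astala \cite{As}, the function $d(\lambda)=\dH E_\lambda$ either vanishes identically, or is positive and satisfies
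\begin{equation}\label{astala}
\frac1{d(a)}-\frac12\le K(a,b)\Big(\frac1{d(b)}-\frac12\Big),\qquad a,b\in\DD .
\end{equation}
In dynamical families much more is true. For hyperbolic Julia sets $d$ is real analytic \cite{Ru}, and $1/d$ is \emph{inf-harmonic}, that is, the infimum of a family of harmonic functions \cite{Ra}; see also \cite{AZ}. Fuhrer, Ransford and Younsi \cite{FRY} asked which functions $\lambda\mapsto\dim E_\lambda$ can arise from a general holomorphic motion. They answered the question for packing dimension. The Hausdorff and Minkowski cases remained open; see \cite[Section 1]{MY}.

Our first result settles the Hausdorff case.

\begin{theorem}\label{th:H}
For a function $d\colon\DD\to[0,2]$ the following are equivalent.
\begin{enumerate}
\item[(i)] $d(\lambda)=\dH E_\lambda$ for a holomorphic motion of some set $E\subset\C$.
\item[(ii)] $d(\lambda)=\lM E_\lambda$ for a holomorphic motion of some bounded set $E\subset\C$.
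\item[(iii)] Either $d\equiv0$, or $d$ is positive and satisfies \eqref{astala}.
\end{enumerate}
Moreover, in {\rm(i)} one can take for $E$ a compact set that depends only on the number $d(0)$.
\end{theorem}

Ransford and Younsi \cite{RY} recently found a motion whose Hausdorff dimension is not subharmonic. By Theorem \ref{th:H}, no local regularity beyond Lipschitz continuity survives. For every Lipschitz function $\psi$ on $\DD$ and all small $\varepsilon$, the function $1+\varepsilon\psi$ is a Hausdorff dimension function. Thus the dimension may be constant outside a small disk without being constant, and its Laplacian need not be a measure.

For the upper Minkowski dimension the answer is different.

\begin{theorem}\label{th:M}
A function $D\colon\DD\to[0,2]$ has the form $D(\lambda)=\uM E_\lambda$, for a holomorphic motion of a bounded set, if and only if $D\equiv0$ or $1/D$ is inf-harmonic.
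\end{theorem}

Here the necessity is due to \cite{FRY}, and the sufficiency is new.

Although the Hausdorff dimension is very flexible on its own, it is tied to the packing dimension by more than the inequality $\dH\le\dP$. With the convention $1/0=\infty$, call a pair of functions $0\le d\le D\le2$ on $\DD$ \emph{admissible} if the following two conditions hold.
\begin{enumerate}
\item[(A1)] Whenever $D(b)>0$, there is a harmonic function $h\ge1/D$ on $\DD$ with $h(b)=1/D(b)$.
\item[(A2)] Whenever $d(b)>0$ and $a\in\DD$, there is a harmonic function $h\ge 1/D$ on $\DD$ with
\[
h(b)\le\frac1{d(b)}\qquad\text{and}\qquad h(a)\ge\frac1{d(a)} .
\]
\end{enumerate}
Condition (A1) restates the condition in Theorem \ref{th:M}, while (A2) is new. Together they describe all four dimensions at once.

\begin{theorem}\label{th:joint}
Let $d_1,D_1,d_2,D_2$ be functions on $\DD$. There is a holomorphic motion of a bounded set $E\subset\C$ such that
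\[
\begin{aligned}
\dH E_\lambda&=d_1(\lambda), &\qquad \dP E_\lambda&=D_1(\lambda),\\
\lM E_\lambda&=d_2(\lambda), & \uM E_\lambda&=D_2(\lambda)
\end{aligned}
\]
for all $\lambda\in\DD$, if and only if the pairs $(d_1,D_1)$ and $(d_2,D_2)$ are admissible, $d_1\le d_2$ and $D_1\le D_2$. In that case $E$ can be taken compact, and the motion can be defined on all of $\C$.
\end{theorem}

One consequence of (A2) is a relative form of \eqref{astala}, in which the dimension of the plane is replaced by an upper bound for the packing dimension of the set.

\begin{corollary}\label{co:relative}
Consider a holomorphic motion of a set $E$ with $\dH E>0$, and let $g$ be a harmonic function with $g(\lambda)\le1/\dP E_\lambda$ on $\DD$. Then
\[
\frac1{\dH E_a}-g(a)\le K(a,b)\Big(\frac1{\dH E_b}-g(b)\Big),\qquad a,b\in\DD .
\]
In particular, if $1/\dP E_\lambda$ is harmonic and $\dH E_\lambda=\dP E_\lambda$ for one $\lambda$, then this equality holds for every $\lambda$.
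\end{corollary}

The method comes from the work of Astala, Iwaniec, Prause and Saksman on quasiconformal rotation \cite{AIPS}. They average the logarithm of a non-vanishing analytic family against a probability density, and divide by the entropy of the density. Jensen's inequality confines the resulting function to a half-plane, and the Schwarz lemma bounds its value at a given parameter. Spiral maps with complex exponents show that every value so permitted occurs.

We use both halves of this idea, but keep the whole function instead of one of its values. For necessity, we choose the density so that it reflects the geometry of the set at two parameters simultaneously. This gives (A2). For sufficiency, we use the functions provided by (A2) as the exponents in \eqref{model}, varying them with both scale and position.

Section \ref{se:pre} collects the prerequisites. In Section \ref{se:interpolation} we prove the necessity in Theorem \ref{th:joint}, as well as Corollary \ref{co:relative}. Section \ref{se:cantor} constructs the moving Cantor sets, and Section \ref{se:prescribe} completes the proofs of Theorems \ref{th:H}--\ref{th:joint}. Section \ref{se:further} treats special classes of sets, Assouad dimensions and motions with several parameters. Table \ref{table} summarizes the two types of behaviour.

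\begin{table}[htbp]
\renewcommand{\arraystretch}{1.25}
\begin{center}
\begin{tabular}{|c|c|}
\hline
\textbf{Lower dimensions $d$} & \textbf{Upper dimensions $D$}\\ \hline\hline
Hausdorff & packing\\ \hline
lower Minkowski & upper Minkowski\\ \hline
$1/d-1/2$ obeys Harnack's inequality & $1/D-1/2$ is inf-harmonic\\ \hline
interpolation at two points & interpolation at one point\\ \hline
limit superior of the exponents & limit inferior of the exponents\\ \hline
\end{tabular}
\end{center}
\medskip
\caption{Lower and upper dimensions under holomorphic motions}\label{table}
\end{table}

\section{Prerequisites}\label{se:pre}

\subsection{Holomorphic motions}\label{ss:motions}
By the $\lambda$-lemma \cite{MSS}, a holomorphic motion of $E$ extends to a motion of the closure $\overline E$, and each $\Psi_\lambda$ is then a homeomorphism of $\overline E$ onto $\overline{E_\lambda}$. We regard the motion as a family of metrics
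\[
|x-y|_\lambda=|\Psi_\lambda(x)-\Psi_\lambda(y)|,\qquad x,y\in\overline E,
\]
with closed balls $B_\lambda(x,r)\subset\overline E$. For $x\ne y$ the function $\lambda\mapsto\log|x-y|_\lambda$ is harmonic.

If $x,y,z$ are distinct, the holomorphic function
\begin{equation}\label{ratio}
\lambda\mapsto\frac{\Psi_\lambda(x)-\Psi_\lambda(y)}{\Psi_\lambda(x)-\Psi_\lambda(z)}
\end{equation}
omits $0$ and $1$. Schottky's theorem therefore gives a constant $L=L(a,b)\ge1$, locally bounded in $(a,b)$, such that
\begin{equation}\label{qs}
|x-y|_a\le|x-z|_a\quad\Longrightarrow\quad|x-y|_b\le L\,|x-z|_b .
\end{equation}
This implication and its contrapositive show that for $x\neq y$
\begin{equation}\label{balls}
B_b\Big(x,\frac{|x-y|_b}{2L}\Big)\subset B_a\big(x,|x-y|_a\big)\subset B_b\big(x,L|x-y|_b\big).
\end{equation}
If $F\subset\overline E$ is compact, then $\diam F_\lambda$ is locally bounded in $\lambda$. To see this, apply \eqref{qs} with $a=0$ and with points $x,z\in F$ that realize the diameter of $F$.

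\subsection{Dimensions}
For bounded $E$, let $N_\lambda(r)$ be the least number of sets of diameter at most $r$ that cover $E_\lambda$. The Minkowski dimensions $\lM E_\lambda$ and $\uM E_\lambda$ are the lower and upper limits of $\log N_\lambda(r)/\log(1/r)$ as $r\to0$. They do not change on passing to the closure, and
\[
\dH\le\lM\le\uM,\qquad \dH\le\dP\le\uM .
\]
The Hausdorff and packing dimensions are countably stable, and every set is contained in a Borel set with the same Hausdorff and packing dimensions. We use two further standard facts about a Borel set $F\subset\C$; see \cite[Theorem 8.8]{Mat} and \cite[Proposition 2.3]{Fa}.
\begin{enumerate}
\item[(F1)] If $0<s<\dH F$, there is a probability measure $\nu$ with compact support in $F$ such that $\nu(B(x,r))\le Cr^s$ for all $x$ and $r$.
\item[(F2)] Let $\nu$ be a finite Borel measure with $\nu(F)>0$. If
\[
\liminf_{r\to0}\frac{\log\nu(B(x,r))}{\log r}\ge s\qquad\text{for all }x\in F,
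\]
then $\dH F\ge s$. If this holds with $\limsup$ in place of $\liminf$, then $\dP F\ge s$.
\end{enumerate}

\subsection{Harmonic functions and admissible pairs}
The Schwarz lemma for maps into a half-plane gives Harnack's inequality in its sharp form: for $q\ge0$,
\begin{equation}\label{harnack}
\max\{v(a): v\ge0\text{ harmonic on }\DD,\ v(b)\le q\}=K(a,b)\,q .
\end{equation}
We shall also use \emph{Harnack's compactness principle}. If a sequence of harmonic functions is locally uniformly bounded below, and bounded above at one point, then a subsequence converges locally uniformly to a harmonic function.

In particular, the infimum defining an inf-harmonic function $1/D$ is attained at each point by a harmonic majorant. Hence (A1) holds if and only if $D\equiv0$ or $1/D$ is inf-harmonic. The result that we need from \cite{FRY} then reads as follows.

\begin{theorem}[Fuhrer, Ransford and Younsi]\label{th:FRY}
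For every holomorphic motion of a set $E\subset\C$, the function $D(\lambda)=\dP E_\lambda$ satisfies {\rm(A1)}. If $E$ is bounded, so does $D(\lambda)=\uM E_\lambda$.
\end{theorem}

By \eqref{harnack}, condition (A1) implies $D(b)\le K(a,b)D(a)$, and (A2) implies $d(b)\le K(a,b)d(a)$. So each of these functions is continuous, and is either positive or identically zero.

\begin{lemma}\label{le:pairs}
Let $d,D\colon\DD\to[0,2]$.
\begin{enumerate}
\item[(a)] If $(d,D)$ is admissible, then $d$ satisfies condition {\rm(iii)} of Theorem \ref{th:H}.
\item[(b)] If $d$ satisfies that condition, then $(d,2)$ is admissible.
\item[(c)] If $D$ satisfies {\rm(A1)}, then $(D,D)$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply \eqref{harnack} to $h-\frac12\ge0$, where $h$ is given by (A2). For (b), take $h\equiv\frac12$ in (A1). In (A2) take $h=\frac12+v$, where $v$ is extremal in \eqref{harnack} with $q=1/d(b)-\frac12$. For (c), the function given by (A1) also satisfies (A2).
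\end{proof}

\section{Interpolation between two parameters}\label{se:interpolation}

The use of entropy together with Harnack's inequality goes back to \cite{Ra}, \cite{As} and \cite{EH}. It was developed into an interpolation principle in \cite{AIPS0} and \cite[Lemma 4.1]{AIPS}. The difficulty with a lower dimension is that it gives two different kinds of information. The set $E_b$ is large at \emph{all} small scales, whereas $E_a$ is small only at \emph{some} scales. We therefore let the parameter $a$ select the scales, and the parameter $b$ select the points.

\subsection{Minkowski dimensions}

\begin{proposition}\label{pr:M}
For every holomorphic motion of a bounded set $E$, the functions $d(\lambda)=\lM E_\lambda$ and $D(\lambda)=\uM E_\lambda$ form an admissible pair.
\end{proposition}

\begin{proof}
By Theorem \ref{th:FRY} only (A2) needs proof, and we may assume that $E$ is compact. Let $a,b\in\DD$ and $0<s<d(b)$. Choose $r_n\to0$ so that the numbers $N_n=N_a(r_n)$ satisfy
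\[
\frac{\log N_n}{\log(1/r_n)}\to d(a).
\]
Since $E$ is infinite, $N_n\to\infty$. Put $\delta_n=(2N_n)^{-1/s}$. For large $n$ we have $N_b(2\delta_n)\ge\delta_n^{-s}=2N_n$. Hence there is a set $S_n\subset E$ of exactly $2N_n$ points whose mutual distances in the metric $|\cdot|_b$ are at least $\delta_n$.

For $x\in S_n$, let $x'$ be a point of $S_n\setminus\{x\}$ nearest to $x$ in the metric $|\cdot|_a$. A set of $|\cdot|_a$-diameter at most $r_n$ contains at most one point $x\in S_n$ with $|x-x'|_a>r_n$. So there are at most $N_n$ such points, and we can choose a set $S_n'\subset S_n$ of $N_n$ points with
\begin{equation}\label{twoscales}
|x-x'|_a\le r_n\quad\text{and}\quad|x-x'|_b\ge\delta_n,\qquad x\in S'_n .
\end{equation}
The uniform distribution on $S_n'$ has entropy $\log N_n$. Accordingly we define
\[
h_n(\lambda)=\frac1{N_n\log N_n}\sum_{x\in S_n'}\log\frac1{|x-x'|_\lambda}.
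\]
These harmonic functions are locally uniformly bounded below, because $\diam E_\lambda$ is locally bounded. By \eqref{twoscales},
\[
h_n(b)\le\frac{\log(2N_n)}{s\log N_n},\qquad h_n(a)\ge\frac{\log(1/r_n)}{\log N_n}.
\]
A subsequence therefore converges to a harmonic function $h$ with $h(b)\le1/s$ and $h(a)\ge1/d(a)$. In particular $d(a)>0$.

Now fix $\lambda\in\DD$ and $t>D(\lambda)$, and let $L=L(a,\lambda)$. By \eqref{qs} we have $|x-x'|_\lambda\le L|x-y|_\lambda$ for all distinct $x,y\in S_n$. Thus the points $x\in S'_n$ with $2^{-k-1}<|x-x'|_\lambda\le2^{-k}$ have mutual $|\cdot|_\lambda$-distances greater than $2^{-k-1}/L$. Choosing an integer $k_0$ with $2^{-k_0}\ge\diam E_\lambda$, we obtain
\begin{equation}\label{sum}
\sum_{x\in S'_n}|x-x'|_\lambda^t\le\sum_{k\ge k_0}2^{-kt}N_\lambda\big(2^{-k-1}/L\big)=:C<\infty ,
\end{equation}
where $C$ does not depend on $n$. Jensen's inequality gives
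\[
-t\,h_n(\lambda)\log N_n=\frac1{N_n}\sum_{x\in S_n'}\log|x-x'|^t_\lambda\le\log\frac{C}{N_n}.
\]
Hence $h(\lambda)\ge1/t$, and so $h\ge1/D$ on $\DD$. Finally, let $s\uparrow d(b)$ and apply Harnack's compactness principle once more.
\end{proof}

\subsection{Hausdorff and packing dimensions}
Here we localize the argument at a typical point of a Frostman measure. The entropy is replaced by the logarithm of the mass of a ball.

\begin{proposition}\label{pr:H}
For every holomorphic motion of an arbitrary set $E\subset\C$, the functions $d(\lambda)=\dH E_\lambda$ and $D(\lambda)=\dP E_\lambda$ form an admissible pair.
\end{proposition}

\begin{proof}
By Theorem \ref{th:FRY}, condition (A1) holds and $D$ is continuous. Let $a,b\in\DD$ with $d(b)>0$, and let $Q\subset\DD$ be a countable dense set containing $a$ and $b$.

For each $c\in Q$, enclose $E_c$ in a Borel set with the same Hausdorff and packing dimensions, and take its preimage in $\overline E$ under $\Psi_c$. The intersection $E'$ of these preimages is a Borel set with $E\subset E'\subset\overline E$. It satisfies $\dH E'_c=d(c)$ and $\dP E'_c=D(c)$ for all $c\in Q$.

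Fix $0<s<d(b)$. By (F1) there is a probability measure $\nu$, with compact support $F\subset E'$, such that
\begin{equation}\label{frostman}
\nu(B_b(x,r))\le Cr^s,\qquad x\in F,\ r>0.
\end{equation}
Apply (F2) to the images of $\nu$ under the maps $\Psi_c$. It shows that $\nu$-almost every $x\in F$ satisfies
\begin{align}
\liminf_{r\to0}\frac{\log\nu(B_a(x,r))}{\log r}&\le d(a),\label{loc1}\\
\limsup_{r\to0}\frac{\log\nu(B_c(x,r))}{\log r}&\le D(c)\qquad\text{for all }c\in Q.\label{loc2}
\end{align}
Fix one such $x$, and radii $r_n\to0$ that realize the lower limit in \eqref{loc1}. Let $y_n$ be a point of the compact set $F\cap B_a(x,r_n)$ farthest from $x$ in the metric $|\cdot|_a$, and put
\[
m_n=\nu(B_a(x,r_n))=\nu\big(B_a(x,|x-y_n|_a)\big).
\]
The measure $\nu$ has no atoms, and $x$ lies in its support. Hence $y_n\ne x$ and $0<m_n\to0$. For large $n$ define the harmonic functions
\[
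h_n(\lambda)=\frac{\log|x-y_n|_\lambda}{\log m_n}.
\]
They are locally uniformly bounded below, since $\diam F_\lambda$ is locally bounded.

By \eqref{balls} and \eqref{frostman} we have $m_n\le C\big(L(a,b)|x-y_n|_b\big)^s$, so that $\limsup h_n(b)\le1/s$. A subsequence therefore converges to a harmonic function $h$ with $h(b)\le1/s$.

Since $|x-y_n|_a\le r_n$, we have $h_n(a)\ge\log r_n/\log m_n$. Thus $h(a)\ge1/d(a)$ by the choice of $r_n$.

Lastly, let $c\in Q$ and $t>D(c)$. As $|x-y_n|_c\to0$, it follows from \eqref{balls} and \eqref{loc2} that for large $n$
\[
m_n\ge\nu\Big(B_c\Big(x,\frac{|x-y_n|_c}{2L(a,c)}\Big)\Big)\ge\Big(\frac{|x-y_n|_c}{2L(a,c)}\Big)^t .
\]
Hence $h(c)\ge1/t$. This proves $h\ge1/D$ on $Q$, and by continuity on $\DD$. Letting $s\uparrow d(b)$ and using compactness, we obtain (A2).
\end{proof}

Propositions \ref{pr:M} and \ref{pr:H} prove the necessity in Theorem \ref{th:joint}.

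\begin{proof}[Proof of Corollary \ref{co:relative}]
By Proposition \ref{pr:H}, the function $d(\lambda)=\dH E_\lambda$ is positive. Let $h$ be given by (A2). Then $h-g$ is harmonic and nonnegative, and therefore
\[
\frac1{d(a)}-g(a)\le h(a)-g(a)\le K(a,b)\big(h(b)-g(b)\big)\le K(a,b)\Big(\frac1{d(b)}-g(b)\Big).
\]
For the last assertion take $g(\lambda)=1/\dP E_\lambda$, and let $b$ be a parameter at which the two dimensions agree.
\end{proof}

\begin{remark}
The harmonicity assumption in the last assertion cannot be dropped. In the example of \cite{RY} the Hausdorff and packing dimensions agree at $\lambda=0$ and nowhere else.
\end{remark}

\section{Cantor sets with complex exponents}\label{se:cantor}

We now associate a moving Cantor set with any sequence of harmonic functions $g_m\ge\frac12$, $m\ge1$. The nested spirals are those of \cite[Section 5]{AIPS}, with exponents that now depend on the parameter and on the generation. Switching the exponent in blocks of factorial length is the device used in \cite{RY}. The dimension formulas are of the usual type for homogeneous Moran sets \cite{FWW}.

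\subsection{The sets}\label{ss:sets}
Put $n_0=0$ and $n_m=m!$ for $m\ge1$, and let
\[
h_n=g_m\qquad\text{for }n_{m-1}<n\le n_m .
\]
Write $h_n=\frac12+\re\varphi_n$, where $\varphi_n$ is holomorphic and $\varphi_n(0)\ge0$. Define
\[
\ell_n=n\log4,\qquad T_n=\ell_1+\dots+\ell_n=n(n+1)\log2,\qquad \bar h_n=\frac1{T_n}\sum_{k=1}^n\ell_kh_k .
\]
We shall often use that $T_n/n\to\infty$, that $T_{n+1}/T_n\to1$, and that $\bar h_n\ge\frac12$.

Let $W_n$ be the set of centres of the $4^n$ squares of side $2^{-n}$ that tile $[-\frac12,\frac12]^2$. Set
\[
s_n(\lambda)=e^{-\ell_n\varphi_n(\lambda)},\qquad R_0=1,\qquad R_n(\lambda)=2^{-n-2}s_n(\lambda)R_{n-1}(\lambda),
\]
and note that $0<|s_n|\le1$. The \emph{disks of generation $n$} are the $e^{T_n}$ closed disks with centres
\begin{equation}\label{centres}
\zeta(\lambda)=\sum_{k=1}^nw_kR_{k-1}(\lambda),\qquad w_k\in W_k,
\end{equation}
and with the common radius
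\begin{equation}\label{radius}
r_n(\lambda)=|R_n(\lambda)|=4^{-n}\exp\big(-T_n\bar h_n(\lambda)\big).
\end{equation}
Generation $0$ consists of the closed unit disk. Each disk of generation $n$ lies in the interior of its parent. Two disks with the same parent are at distance at least $2^{-n-1}r_{n-1}\ge2r_n$. By induction,
\begin{equation}\label{separation}
\text{distinct disks of generation $n$ are at distance at least }2r_n(\lambda).
\end{equation}
The points that lie in a disk of every generation form the Cantor set
\begin{equation}\label{cantor}
C_\lambda=\Big\{\sum_{k=1}^\infty w_kR_{k-1}(\lambda):w_k\in W_k\Big\}.
\end{equation}
Observe that the initial set $C=C_0$ depends only on the numbers $g_m(0)$.

\subsection{The motion}\label{ss:motion}
If $\varphi_n(0)>0$, let $\tau_n=\varphi_n/\varphi_n(0)$ and
\[
\sigma_{n,\lambda}(z)=\begin{cases}
z,&|z|\ge1,\\
z\,|z|^{\tau_n(\lambda)-1},&s_n(0)\le|z|\le1,\\
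z\,s_n(\lambda)/s_n(0),&|z|\le s_n(0).
\end{cases}
\]
Since $\re\tau_n>0$, this is a holomorphic motion of $\C$ by Lipschitz homeomorphisms. If $\varphi_n(0)=0$, then $\varphi_n\equiv0$ and we let $\sigma_{n,\lambda}$ be the identity.

Start with $\Psi^0_\lambda(z)=z$. For each centre $\zeta$ of generation $n$, put
\[
\Psi^n_\lambda\big(\zeta(0)+2^{-n-2}R_{n-1}(0)\,z\big)=\zeta(\lambda)+2^{-n-2}R_{n-1}(\lambda)\,\sigma_{n,\lambda}(z),\qquad|z|\le1,
\]
and let $\Psi^n_\lambda=\Psi^{n-1}_\lambda$ elsewhere. By induction, $\Psi^n$ is a holomorphic motion of $\C$ by Lipschitz homeomorphisms. It maps each initial disk of generation $n$ onto the corresponding disk at time $\lambda$ by a similarity with derivative $R_n(\lambda)/R_n(0)$.

Near a point outside $C$ the sequence $\Psi_\lambda^n$ is eventually constant. On $C$ it converges, uniformly in $\lambda$, to the bijection $C\to C_\lambda$ that preserves the digits $w_k$ in \eqref{cantor}. The limit $\Psi_\lambda$ maps $\C\setminus C$ injectively onto $\C\setminus C_\lambda$. It is thus a holomorphic motion of $\C$ that carries $C$ to $C_\lambda$, is the identity outside $\DD$, and is locally Lipschitz outside $C$.

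\subsection{The dimensions}

\begin{lemma}\label{le:cantor}
Let $\lambda\in\DD$ and suppose that $g_m(\lambda)=O(m)$. Then
\begin{align*}
\dH C_\lambda&=\liminf_{n\to\infty}\frac1{\bar h_n(\lambda)}=\liminf_{m\to\infty}\frac1{g_m(\lambda)},\\
\dP C_\lambda&=\limsup_{n\to\infty}\frac1{\bar h_n(\lambda)}=\limsup_{m\to\infty}\frac1{g_m(\lambda)}.
\end{align*}
\end{lemma}

\begin{proof}
We omit $\lambda$ from the notation for functions. For $m\ge2$,
\begin{equation}\label{blocks}
\bar h_{n_m}=(1-\theta_m)g_m+\theta_m\bar h_{n_{m-1}},\qquad\theta_m=\frac{T_{n_{m-1}}}{T_{n_m}}\le\frac2{m^2}.
\end{equation}
Hence $\bar h_{n_m}-g_m=O(1/m)$. For $n_{m-1}<n\le n_m$, the number $\bar h_n$ lies between $\bar h_{n_{m-1}}$ and $g_m$. This proves the second equality in each line.

By \eqref{radius}, $\log(1/r_n)=(1+o(1))T_n\bar h_n$. The covers by the disks of generation $n$ give
\[
\dH C_\lambda\le\liminf_{n\to\infty}\frac{T_n}{\log(1/r_n)},\qquad
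\dP C_\lambda\le\uM C_\lambda\le\limsup_{n\to\infty}\frac{T_{n+1}}{\log(1/r_n)},
\]
which are the required upper bounds.

Let $\nu$ give mass $e^{-T_n}$ to each disk of generation $n$. By \eqref{separation}, $\nu(B(x,r))\le e^{-T_n}$ whenever $x\in C_\lambda$ and $r\le r_n$. Consequently the ratio $\log\nu(B(x,r))/\log r$ is at least $T_n/\log(1/r_{n+1})$ for $r_{n+1}<r\le r_n$, and at least $T_n/\log(1/r_n)$ for $r=r_n$. The lower bounds now follow from (F2).
\end{proof}

\section{Prescribing the dimensions}\label{se:prescribe}

For a single Cantor set, $1/\dH C_\lambda$ is an upper limit of harmonic functions. Taking a countable union, as in \cite{FRY}, adds an infimum. Condition (A2) is what allows $1/d$ to be recovered by these two operations. The Minkowski dimensions are not countably stable, so we must also make all the pieces thin at the same scales.

The pieces will be placed in the disjoint closed disks $\Delta_j$, $j\ge1$, with centres $2^{-j}$ and radii $2^{-j-2}$. To \emph{place} a moving set in $\Delta_j$ means to conjugate its motion by $z\mapsto2^{-j}+2^{-j-2}z$. The motions of Section \ref{ss:motion}, placed in the disks $\Delta_j$ and extended by the identity, combine into one holomorphic motion of $\C$.

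\subsection{Four dimensions at once}\label{ss:four}

\begin{proof}[Proof of Theorem \ref{th:joint}]
Only the sufficiency remains. If $D_2\equiv0$, take $E=\{0\}$. So assume that $D_2>0$.

\smallskip\noindent\emph{The exponents.}
Let $Q=\{b_1,b_2,\dots\}$ be dense in $\DD$. Let $(a_m)$, indexed by the odd integers $m\ge1$, be a sequence in $Q$ that takes each value infinitely often. For $i\in\{1,2\}$ with $D_i>0$, and for $b\in Q$, define harmonic functions $g_m=g_m^{i,b}$ as follows. Let $g_*$ be given by (A1) for $D_i$ at the point $b$.
\begin{itemize}
\item If $m$ is even, then $g_m=g_*$.
\item If $m$ is odd and $d_i>0$, then $g_m$ is given by (A2) for the pair $(d_i,D_i)$ and the points $a_m,b$.
\item If $m$ is odd and $d_i\equiv0$, then $g_m=g_*+m$.
\end{itemize}
We have $g_m\ge1/D_i\ge\frac12$. For fixed $b$ and $\lambda$, Harnack's inequality gives $g_m(\lambda)=O(m)$. Let $C^{i,b}$ be the associated moving Cantor set.

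Since $g_m(b)\le1/d_i(b)$ for all $m$, and $g_m(b)=1/D_i(b)$ for even $m$, Harnack's inequality also gives
\begin{equation}\label{lower}
\liminf_{m\to\infty}\frac1{g^{i,b}_m(\lambda)}\ge\frac{d_i(b)}{K(\lambda,b)},\qquad
\limsup_{m\to\infty}\frac1{g^{i,b}_m(\lambda)}\ge\frac{D_i(b)}{K(\lambda,b)}.
\end{equation}
In the other direction, for odd $m$,
\begin{equation}\label{thin}
g_m^{i,b}(\lambda)\ge\frac{\min\{m,\,1/d_i(a_m)\}}{K(\lambda,a_m)} .
\end{equation}
The right-hand side does not depend on $b$. It tends to $1/d_i(\lambda)$ along any sequence of odd $m\to\infty$ with $a_m\to\lambda$.

\smallskip\noindent\emph{The set.}
Write $b(j)=b_k$ when $\lceil j/2\rceil$ is an odd multiple of $2^{k-1}$. For each $b\in Q$, the odd $j$ with $b(j)=b$ form an infinite arithmetic progression, and so do the even ones.

For odd $j$, place $C^{1,b(j)}$ in $\Delta_j$; if $D_1\equiv0$, leave these disks empty. For even $j$, place in $\Delta_j$ the \emph{finite} set of centres \eqref{centres} of generation $j$ belonging to $C^{2,b(j)}$, moved by the corresponding motion $\Psi^j$. Let $E$ consist of all these pieces and the point $0$. This set is compact.

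\smallskip\noindent\emph{Hausdorff and packing dimensions.}
The even pieces form a countable set and play no role here. This settles the case $D_1\equiv0$. Otherwise Lemma \ref{le:cantor}, together with \eqref{lower}, \eqref{thin} and $g_m^{1,b}\ge1/D_1$, shows that
\[
\frac{d_1(b)}{K(\lambda,b)}\le\dH C^{1,b}_\lambda\le d_1(\lambda),\qquad
\frac{D_1(b)}{K(\lambda,b)}\le\dP C^{1,b}_\lambda\le D_1(\lambda).
\]
Take the supremum over $b\in Q$. By countable stability and the continuity of $d_1$ and $D_1$, we get $\dH E_\lambda=d_1(\lambda)$ and $\dP E_\lambda=D_1(\lambda)$.

\smallskip\noindent\emph{Upper bounds for the Minkowski dimensions.}
Fix $\lambda$. Suppose that $n\ge1$ and $\kappa>0$ are such that
\begin{equation}\label{kappa}
\bar h_n(\lambda)\ge\kappa\qquad\text{for every one of the sequences }(g_m^{i,b})_{m\ge1},
\end{equation}
and put $r=e^{-\kappa T_n}$. By \eqref{radius}, each piece is covered by $e^{T_n}$ sets of diameter at most $r$. For a finite piece with $j<n$ we use its points, and for any other piece its disks of generation $n$. The disks $\Delta_j$ with $2^{-j}\le r/4$ lie, together with $0$, in one set of diameter $r$. Hence
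\begin{equation}\label{count}
N_\lambda\big(e^{-\kappa T_n}\big)\le1+(2+2\kappa T_n)\,e^{T_n}.
\end{equation}

Since $D_1\le D_2$, condition \eqref{kappa} holds for all $n$ with $\kappa=1/D_2(\lambda)$. As $T_{n+1}/T_n\to1$, the bound \eqref{count} gives $\uM E_\lambda\le D_2(\lambda)$.

Next let $0<\kappa<1/d_2(\lambda)$, and let $m\to\infty$ through odd integers with $a_m\to\lambda$. By \eqref{blocks}, \eqref{thin} and $d_1\le d_2$, condition \eqref{kappa} eventually holds for $n=n_m$. Then \eqref{count} gives $\lM E_\lambda\le1/\kappa$. Thus $\lM E_\lambda\le d_2(\lambda)$.

\smallskip\noindent\emph{Lower bounds for the Minkowski dimensions.}
Fix $b\in Q$, and let $r_n$ and $\bar h_n$ refer to $C^{2,b}$. There is an integer $P$ such that every interval $[n,n+P]$ contains an even $j$ with $b(j)=b$. The piece in $\Delta_j$ has a point in each of its $e^{T_n}$ disks of generation $n$. By \eqref{separation}, the mutual distances of these points exceed
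\[
\varrho_n=2^{-n-P-2}\,r_n(\lambda).
\]
Therefore $N_\lambda(r)\ge e^{T_n}$ for $r\le\varrho_n$. The numbers $\varrho_n$ decrease to zero, and $\log(1/\varrho_n)=(1+o(1))T_n\bar h_n(\lambda)$. By Lemma \ref{le:cantor} and \eqref{lower},
\begin{align*}
\lM E_\lambda&\ge\liminf_{n\to\infty}\frac{T_n}{\log(1/\varrho_{n+1})}\ge\frac{d_2(b)}{K(\lambda,b)},\\
\uM E_\lambda&\ge\limsup_{n\to\infty}\frac{T_n}{\log(1/\varrho_{n})}\ge\frac{D_2(b)}{K(\lambda,b)} .
\end{align*}
Letting $b\to\lambda$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:M}]
The necessity is Theorem \ref{th:FRY}. For the sufficiency, use Lemma \ref{le:pairs}(c) and apply Theorem \ref{th:joint} with all four functions equal to $D$.
\end{proof}

\subsection{A universal set}

\begin{proof}[Proof of Theorem \ref{th:H}]
Each of (i) and (ii) implies (iii), by Propositions \ref{pr:H} and \ref{pr:M} and Lemma \ref{le:pairs}(a). Conversely, if (iii) holds, then $(d,2)$ is admissible. Theorem \ref{th:joint}, with both pairs equal to $(d,2)$, gives (i) and (ii).

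It remains to make the set in (i) depend only on $t=d(0)$. If $t=0$ or $t=2$, then $d$ is constant, and we take a point or a closed disk. So let $0<t<2$.

Let $(\beta_j)$ list the rational numbers greater than $1/t-\frac12$, each infinitely often. For each $j$, let $(c_{j,m})_{m\ge1}$ list the rationals in $(0,\beta_j)$, again each infinitely often. Place in $\Delta_j$ the initial Cantor set determined by the values $g_m(0)=\frac12+c_{j,m}$. Let $E$ be the union of these sets and $\{0\}$. This compact set depends only on $t$.

Now let $d$ satisfy (iii) with $d(0)=t$, and put $u=1/d-\frac12>0$. Take a countable dense set $Q\subset\DD$ containing $0$, and consider the pairs $(\beta,b)$ such that
\[
\beta\text{ is rational},\qquad b\in Q,\qquad \beta>K(0,b)\,u(b).
\]
By \eqref{astala}, every such pair has $\beta>u(0)$. Conversely, each rational $\beta>u(0)$ occurs, with $b=0$. We can therefore choose points $b_j\in Q$ so that $(\beta_j,b_j)$ runs through exactly these pairs. Put
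\[
q_j=\frac{\beta_j}{K(0,b_j)}>u(b_j),
\]
and let $U_j$ be the family of positive harmonic functions $v$ with $v(b_j)\le q_j$.

By \eqref{harnack}, the values $v(0)$ with $v\in U_j$ fill the interval $(0,\beta_j]$. Multiplying by constants slightly less than one, we see that the functions with rational $v(0)<\beta_j$ are dense in $U_j$ for locally uniform convergence. For each rational $c\in(0,\beta_j)$, choose a countable dense subset of $\{v\in U_j:v(0)=c\}$. Distribute its members over the indices $m$ with $c_{j,m}=c$, using each infinitely often. This gives functions $v_{j,m}\in U_j$ with $v_{j,m}(0)=c_{j,m}$, such that every member of $U_j$ is a subsequential limit. By \eqref{harnack},
\[
\limsup_{m\to\infty}v_{j,m}(\lambda)=q_jK(\lambda,b_j),\qquad\lambda\in\DD .
\]
Move the $j$-th piece of $E$ using $g_m=\frac12+v_{j,m}$. Lemma \ref{le:cantor} and countable stability give
\[
\frac1{\dH E_\lambda}-\frac12=\inf_j\,q_jK(\lambda,b_j).
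\]
Each term on the right is at least $u(b_j)K(\lambda,b_j)\ge u(\lambda)$. On the other hand, we can choose indices along which $b_j\to\lambda$ and $q_j-u(b_j)\to0$. So the infimum equals $u(\lambda)$, and $\dH E_\lambda=d(\lambda)$.
\end{proof}

\section{Other sets, dimensions and parameter spaces}\label{se:further}

\subsection{Continua and sets with equal dimensions}
Connectedness imposes only the obvious restriction.

\begin{corollary}
A pair of functions has the form $(\dH\Gamma_\lambda,\dP\Gamma_\lambda)$, for a holomorphic motion of a nondegenerate continuum $\Gamma\subset\C$, if and only if it is an admissible pair $(d,D)$ with $d\ge1$.
\end{corollary}

\begin{proof}
The necessity follows from Proposition \ref{pr:H}, since a nondegenerate continuum has dimension at least one. Conversely, take the set $E$ and the motion of Section \ref{ss:four}, with both pairs equal to $(d,D)$. Let $\Gamma$ be the union of $E$ and the boundaries of all closed dyadic squares of side at most one that meet $E$. Then $\Gamma$ is a continuum, and $\Gamma\setminus E$ is covered by countably many segments. Each $\Psi_\lambda$ is locally Lipschitz outside $E$, so $\dP\Psi_\lambda(\Gamma\setminus E)\le1$. Hence $\Gamma_\lambda$ and $E_\lambda$ have the same Hausdorff and packing dimensions.
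\end{proof}

In contrast, a mild regularity assumption on the initial set does restrict the Hausdorff dimension function.

\begin{corollary}\label{co:regular}
A function $d\colon\DD\to(0,2]$ has the form $\dH E_\lambda$, for a motion of a set with $\dH E=\dP E$, if and only if for all $a,b\in\DD$ there is a harmonic function $h\ge\frac12$ with
\[
h(b)\le\frac1{d(b)},\qquad h(a)\ge\frac1{d(a)},\qquad h(0)\ge\frac1{d(0)} .
\]
\end{corollary}

\begin{proof}
The necessity is (A2) with $D(0)=d(0)$. For the sufficiency, let $1/D$ be the infimum of all harmonic functions $h\ge\frac12$ with $h(0)\ge1/d(0)$. Then $D(0)=d(0)$ and (A1) holds. The hypothesis gives $d\le D$ and (A2). Now apply Theorem \ref{th:joint}.
\end{proof}

\begin{remark}
Let $0<b<a<1$. The function $1/d=\frac12+K(\cdot,b)$ satisfies \eqref{astala}, but not the condition of Corollary \ref{co:regular}. Indeed, the requirements at $0$ and $b$ force equality in Harnack's inequality, so that $h(\lambda)-\frac12=K(0,b)\re\frac{1-\lambda}{1+\lambda}$. This is less than $1$ at $\lambda=a$, whereas $K(a,b)>1$.
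\end{remark}

\subsection{Assouad dimensions}
The Assouad dimension $\dim_AE$ is the infimum of those $t>0$ for which every set $E\cap B(x,R)$ can be covered by $C(R/r)^t$ sets of diameter at most $r$, for all $0<r<R$ and with a fixed constant $C$. For the quasi-Assouad dimension $\dim_{qA}E$ one requires this, for each $\varepsilon>0$, only when $r<R^{1+\varepsilon}<1$, and $C$ may depend on $\varepsilon$. For bounded sets, $\uM\le\dim_{qA}\le\dim_A$.

Menssen and Younsi \cite{MY} studied these dimensions under holomorphic motions. They proved that for a moving compact set, $\dim_{qA}E_\lambda$ either vanishes identically or has an inf-harmonic reciprocal. Part (b) below is the converse of their theorem.

\begin{theorem}
\begin{enumerate}
\item[(a)] For every holomorphic motion, $D(\lambda)=\dim_AE_\lambda$ satisfies {\rm(A1)}.
\item[(b)] If $D\colon\DD\to[0,2]$ satisfies {\rm(A1)}, then $D(\lambda)=\dim_{qA}E_\lambda$ for a holomorphic motion of a compact set.
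\item[(c)] If in addition $\sup D<2$, the same is true with $\dim_A$ in place of $\dim_{qA}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $0<s<D(b)$. There are sets $S_n\subset E$ of $N_n\to\infty$ points for which, in the metric $|\cdot|_b$, the ratio of the diameter to the least mutual distance is at most $N_n^{1/s}$. In this metric, let $y_n,z_n$ realize the diameter of $S_n$, and let $x'$ be a nearest neighbour of $x$ in $S_n$. Put
\[
h_n(\lambda)=\frac1{N_n\log N_n}\sum_{x\in S_n}\log\frac{|y_n-z_n|_\lambda}{|x-x'|_\lambda},
\]
so that $h_n(b)\le1/s$. By \eqref{qs}, $S_n$ lies in $B_\lambda(y_n,L|y_n-z_n|_\lambda)$, where $L=L(b,\lambda)$. Hence the $h_n$ are locally uniformly bounded below. For $t>D(\lambda)$, the dyadic count in \eqref{sum}, carried out inside this ball, gives
\[
\sum_{x\in S_n}|x-x'|^t_\lambda\le C\,|y_n-z_n|_\lambda^t ,
\]
with $C$ independent of $n$. By Jensen's inequality, every subsequential limit $h$ of the $h_n$ satisfies $h\ge1/D$. Let $s\uparrow D(b)$ to obtain (A1).

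(b) We may assume that $D>0$. Let $(b_j)$ be dense in $\DD$, and let $g^j$ be given by (A1) at $b_j$. Place in $\Delta_j$ the Cantor set of the constant sequence $g_m=g^j$, and add the point $0$. The resulting set has $\dH E_\lambda=\sup_j1/g^j(\lambda)=D(\lambda)$, which gives the lower bound.

For the upper bound, fix $\lambda$, write $D=D(\lambda)$, and let $B$ be a disk of radius $R$, where $0<r<R<1$. Consider one piece, and let $\rho_n$ be the radius of its disks of generation $n$. Let $k$ be the first index with $\rho_k\le R$, and $n\ge k$ the first index with $2\rho_n\le r$. If $k\ge1$, then $B$ meets at most one disk of generation $k-1$, by \eqref{separation}. If $n>k$, then \eqref{radius} and $g^j(\lambda)\ge1/D$ give
\[
e^{T_{n-1}-T_k}\le(\rho_k/\rho_{n-1})^{D}\le(2R/r)^{D}.
\]
So the number of disks of generation $n$ that meet $B$ is at most
\begin{equation}\label{assouad}
e^{2\ell_n}(2R/r)^D .
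\end{equation}
Only $O(1+\log(R/r))$ of the disks $\Delta_j$ with $2^{-j}>r$ meet $B$. The remaining disks $\Delta_j$, together with $0$, are covered by a bounded number of sets of diameter $r$. Finally, $\ell_n=O\big(1+\sqrt{\log(1/r)}\big)$, because $T_{n-1}\le D\log(2/r)$ when $n\ge1$. When $r<R^{1+\varepsilon}$, the factor $e^{2\ell_n}$ therefore grows more slowly than any power of $R/r$. Thus $\dim_{qA}E_\lambda\le D$.

(c) Choose an integer $p\ge1$ with $1/D\ge\frac12+\frac1p$ on $\DD$. Repeat the construction in (b), using the same grid $W_p$ in every generation, with $\ell_n=\ell=p\log4$, $T_n=n\ell$ and
\[
R_n/R_{n-1}=2^{-p-2}e^{-\ell\varphi},\qquad\re\varphi=g^j-\tfrac12-\tfrac1p\ge0 .
\]
The $j$-th piece is then self-similar, with $e^\ell$ separated parts of ratio $e^{-\ell g^j}$, so it has dimension $1/g^j$. The estimate \eqref{assouad} holds as before, now with a constant first factor. Hence $\dim_AE_\lambda=D(\lambda)$.
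\end{proof}

We do not know whether the assumption $\sup D<2$ in (c) can be removed.

\subsection{Several parameters}
Let $X$ be a connected and simply connected complex manifold with a base point. Holomorphic motions over $X$ are defined as before. Put
\[
K_X(a,b)=\max\{v(a)/v(b):v>0\text{ pluriharmonic on }X\};
\]
the maximum exists by Harnack's compactness principle. Each such $v$ is the real part of a holomorphic map into a half-plane. Hence $\log K_X$ is the Carath\'eodory pseudodistance of $X$, normalized so that $K_\DD=K$.

Applying \eqref{astala} along chains of holomorphic disks controls the dimension by the Kobayashi pseudodistance. This can be strictly larger than the Carath\'eodory pseudodistance, even on Teichm\"uller spaces \cite{Mar}. The exact constraint is given by the smaller one.

\begin{theorem}
A function $d\colon X\to[0,2]$ has the form $\dH E_\lambda$, for a holomorphic motion over $X$ of a compact set, if and only if $d\equiv0$, or $d$ is positive and
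\[
\frac1{d(a)}-\frac12\le K_X(a,b)\Big(\frac1{d(b)}-\frac12\Big),\qquad a,b\in X .
\]
\end{theorem}

\begin{proof}
Any two points of $X$ are joined by a finite chain of holomorphic disks. The $\lambda$-lemma, applied along such a chain, shows that each $\Psi_\lambda$ is a homeomorphism. Schottky's theorem, applied to \eqref{ratio} along the chain and in coordinate balls, gives \eqref{qs} with a locally bounded constant. The proof of Proposition \ref{pr:H} now applies with $E'=E$, with pluriharmonic functions, and with $D$ replaced by its upper bound $2$. Whenever $d(b)>0$, it yields a pluriharmonic $h\ge\frac12$ with $h(b)\le1/d(b)$ and $h(a)\ge1/d(a)$. This proves the necessity.

Conversely, the stated inequality gives (A1) and (A2) for the pair $(d,2)$, with pluriharmonic functions, exactly as in Lemma \ref{le:pairs}(b). Sections \ref{se:cantor} and \ref{ss:four} use only three properties of the parameter space: separability, the existence of conjugate functions, and Harnack's inequality with a constant $K(a,b)$ that tends to $1$ as $a\to b$. All three hold on $X$, with $K_X$ in place of $K$. The same construction therefore produces the required motion.
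\end{proof}

\begin{thebibliography}{99}

\bibitem{As} K. Astala, \emph{Area distortion of quasiconformal mappings}, Acta Math. \textbf{173} (1994), 37--60.

\bibitem{AIPS0} K. Astala, T. Iwaniec, I. Prause and E. Saksman, \emph{Burkholder integrals, Morrey's problem and quasiconformal mappings}, J. Amer. Math. Soc. \textbf{25} (2012), 507--531.

\bibitem{AIPS} K. Astala, T. Iwaniec, I. Prause and E. Saksman, \emph{Bilipschitz and quasiconformal rotation, stretching and multifractal spectra}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{121} (2015), 113--154; arXiv:1303.2325.

\bibitem{AZ} K. Astala and M. Zinsmeister, \emph{Holomorphic families of quasi-Fuchsian groups}, Ergodic Theory Dynam. Systems \textbf{14} (1994), 207--212.

\bibitem{EH} A. Eremenko and D. H. Hamilton, \emph{On the area distortion by quasiconformal mappings}, Proc. Amer. Math. Soc. \textbf{123} (1995), 2793--2797.

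\bibitem{Fa} K. Falconer, \emph{Techniques in Fractal Geometry}, Wiley, Chichester, 1997.

\bibitem{FWW} D.-J. Feng, Z.-Y. Wen and J. Wu, \emph{Some dimensional results for homogeneous Moran sets}, Sci. China Ser. A \textbf{40} (1997), 475--482.

\bibitem{FRY} A. Fuhrer, T. Ransford and M. Younsi, \emph{Holomorphic motions, dimension, area and quasiconformal mappings}, J. Math. Pures Appl. \textbf{177} (2023), 455--483.

\bibitem{MSS} R. Ma\~n\'e, P. Sad and D. Sullivan, \emph{On the dynamics of rational maps}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 193--217.

\bibitem{Mar} V. Markovic, \emph{Carath\'eodory's metrics on Teichm\"uller spaces and $L$-shaped pillowcases}, Duke Math. J. \textbf{167} (2018), 497--535.

\bibitem{Mat} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, Cambridge, 1995.

\bibitem{MY} K. Menssen and M. Younsi, \emph{Holomorphic motions, Assouad dimension and quasiconformal mappings}, arXiv:2609.19522 (2026).

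\bibitem{Ra} T. Ransford, \emph{Variation of Hausdorff dimension of Julia sets}, Ergodic Theory Dynam. Systems \textbf{13} (1993), 167--174.

\bibitem{RY} T. Ransford and M. Younsi, \emph{A holomorphic motion with non-subharmonic Hausdorff dimension}, arXiv:2610.22644 (2026).

\bibitem{Ru} D. Ruelle, \emph{Repellers for real analytic maps}, Ergodic Theory Dynam. Systems \textbf{2} (1982), 99--107.

\bibitem{Sl} Z. S{\l}odkowski, \emph{Holomorphic motions and polynomial hulls}, Proc. Amer. Math. Soc. \textbf{111} (1991), 347--355.

\end{thebibliography}

\end{document}
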